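\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{main-theorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathscr{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Subellipticity of blow-ups: a short proof]{A short proof that blow-ups of affine spaces \\ are algebraically subelliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
L\'arusson and Truong proved that blowing up a manifold of Class $\A$ along an algebraic submanifold yields an algebraically subelliptic, and therefore Oka, manifold. We give a short, elementary proof. Call an algebraic manifold split dominable if each of its points has a Zariski neighbourhood over which some regular map from an affine space has a section. We show that manifolds of Class $\A$ have this property, that it passes to every blow-up with a smooth centre, and that it implies algebraic subellipticity. Each of the three steps rests on one formula. It follows that the theorem also holds for iterated blow-ups.
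\end{abstract}

\maketitle

\section{Introduction and Results}
\label{sec:intro}

\noindent
Oka manifolds are the complex manifolds into which holomorphic maps from Stein spaces can be approximated and interpolated as freely as topology permits. The classical way to recognise one, going back to Gromov \cite{Gromov1989}, is to find enough sprays on it. (See \cite{Forstneric2017} for the general theory and \cite{Zaidenberg} for its algebraic side.) An algebraic spray on an algebraic manifold\footnote{By this we mean a smooth, separated complex algebraic variety, which need not be quasi-projective. Subvarieties and submanifolds are closed and may have components of different dimensions. The words \textit{neighbourhood} and \textit{near} refer to the Zariski topology.} $Y$ is a regular map to $Y$ from an algebraic vector bundle over $Y$ that is the identity on the zero section. If there are finitely many such sprays whose fibre derivatives along the zero section together span every tangent space, then $Y$ is called algebraically subelliptic. In that case $Y$ is Oka \cite[Corollary 5.6.14]{Forstneric2017}.

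Basic examples are the manifolds of Class $\A$. These are obtained by removing a subvariety of codimension at least $2$ from an algebraic manifold covered by Zariski-open copies of $\C^n$. Gromov observed that the class is closed under blowing up points \cite[\S 3.5.D$''$]{Gromov1989}. The purpose of this note is to give a simple proof of the following theorem on arbitrary smooth centres \cite[Main Theorem, Theorem 1 and Corollary 2]{LT2017}.

\begin{main-theorem}[L\'arusson and Truong]
Let $X$ be a manifold of Class $\A$ and $A$ be an algebraic submanifold of $X$, possibly disconnected. Then the blow-up of $X$ along $A$ is algebraically subelliptic, and hence Oka.
\end{main-theorem}

The original proof builds two kinds of sprays at a point of the exceptional divisor and computes their derivatives. It needs a variant of an embedding theorem of Jelonek and, to deal with the removed subvariety, an extension theorem of Jelonek. Kaliman, Kutzschebauch, and Truong \cite{KKT2018} gave a second proof, valid for all locally stably flexible $X$, by means of affine modifications and the theory of flexible varieties. When $X$ is complete, the theorem also follows from the ellipticity of complete uniformly rational manifolds \cite{AKZ2024}, and when $X$ is projective, from the work of Banecki \cite{Banecki}. Both papers use completeness to extend rational maps in codimension $1$, so they do not cover $X=\C^n$. Finally, An, Du, Guo, Wang, and Xie have recently shown that a connected complex manifold is Oka if the complement of some proper analytic subset is Oka \cite[Theorem 1.9]{ADGWX}. This gives the Oka conclusion, but it rests on a long analytic argument and produces no algebraic sprays.

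We work with a property that is stronger than subellipticity and easier to carry through a blow-up. A \textit{section near $x$} of a regular map $F:M\to X$ is a regular map $\sigma$ from a neighbourhood of $x\in X$ to $M$ with $F\circ\sigma=\id$. We call an algebraic variety $X$ \textit{split dominable at $x$} if, for some $m$, there is a regular map $\C^m\to X$ with a section near $x$. We call $X$ \textit{split dominable} if this holds at every point.

\begin{theorem} \label{t:main}
Let $\pi:B\to X$ be the blow-up of an algebraic manifold $X$ along an algebraic submanifold $A$, and let $b\in B$. If $X$ is split dominable at $\pi(b)$, then $B$ is split dominable at $b$.
\end{theorem}

\begin{proposition} \label{p:basic}
{\rm (a)} Every manifold of Class $\A$ is split dominable.

{\rm (b)} Every split dominable manifold is algebraically subelliptic.
\end{proposition}

The Main Theorem follows at once. The proof of Theorem \ref{t:main} involves no sprays and no charts on $B$. It uses only Noether normalisation, Nakayama's lemma, and the basic properties of blow-ups. For Proposition \ref{p:basic}(b) we need Gromov's localisation principle, as do \cite{LT2017} and \cite{KKT2018} (see \cite[\S 3.5.B]{Gromov1989}, \cite[Proposition 6.4.2]{Forstneric2017}, and, for arbitrary algebraic manifolds, \cite[Theorem 1.1]{KZ2024}).

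\begin{theorem*}[Localisation principle]
Suppose that an algebraic manifold $Y$ is covered by Zariski-open sets $U$, each with a regular map $s:U\times\C^m\to Y$ such that, for all $y\in U$, $s(y,0)=y$ and $s(y,\cdot)$ is a submersion at $0$. Then $Y$ is algebraically subelliptic.
\end{theorem*}

Unlike the blow-up theorems for subellipticity in \cite{LT2017} and \cite{KKT2018}, Theorem \ref{t:main} reproduces its own hypothesis, so it can be applied repeatedly.

\begin{corollary} \label{c:iterated}
A manifold obtained from a manifold of Class $\A$ by finitely many successive blow-ups along algebraic submanifolds is algebraically subelliptic.
\end{corollary}

The complete case of the corollary is contained in \cite{AKZ2024}. With small changes, our argument also handles singular centres. The next result is not needed for the Main Theorem. It strengthens \cite[Proposition 8]{LT2017}.

\begin{proposition} \label{p:subscheme}
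The blow-up of a split dominable manifold along a closed subscheme is split dominable at each of its smooth points.
\end{proposition}

\begin{remark}
Several ideas in the proof come from earlier work. The closest is the second spray construction of L\'arusson and Truong \cite[\S 2.3]{LT2017}. From it we take the use of a generic projection, and the plan of factoring $\pi$ locally through a map from an affine space that makes the ideal of $A$ principal near the relevant point. Banecki \cite{Banecki} obtains sprays from local retractions, which he constructs using a generic projection and Nakayama's lemma; his retractions are defined on open subsets of affine space. Lemma \ref{l:cone} adapts Gromov's way of avoiding a subvariety of codimension at least $2$ \cite[\S 0.5.B(iii)]{Gromov1989}. That the complement of such a subvariety is an image of an affine space is known \cite{Arzhantsev2023}. Formula (\ref{eq:Phi}) is modelled on the standard chart of the blow-up along a hypersurface in a linear subspace, familiar from the proof that blow-ups preserve uniform rationality (\cite[\S 3.5.E]{Gromov1989}, \cite{BHSV2008}).

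Our contribution is to combine (\ref{eq:cone}) and (\ref{eq:Phi}) so that the resulting map is defined on a whole affine space and has a local section. This removes the need for both results of Jelonek and for the two spray constructions.
\end{remark}

Section \ref{sec:main-proof} contains the proof of Theorem \ref{t:main}, and Section \ref{sec:other-proofs} those of Propositions \ref{p:basic} and \ref{p:subscheme}.

\section{Proof of Theorem \ref{t:main}}
\label{sec:main-proof}

\subsection{}
The first lemma lets us ignore subvarieties of affine space of codimension at least~$2$.

\begin{lemma} \label{l:cone}
If $Z$ is a subvariety of $\C^m$ of codimension at least $2$, then $\C^m\setminus Z$ is split dominable.
\end{lemma}

\begin{proof}
We may assume that $Z\neq\varnothing$. Let $x\in\C^m\setminus Z$. The closure $\overline Z$ of $Z$ in $\P^m$ has dimension at most $m-2$, so some line through $x$ misses it. Move the origin to a finite point of this line other than $x$. Then $0\notin Z$, and projection from $0$ maps $\overline Z$ onto a subvariety of $\P^{m-1}$ not containing $[x]$. Hence there is a homogeneous polynomial $q$ that vanishes on $Z$ but not at $x$. Define
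\begin{equation} \label{eq:cone}
\beta:\C\times\C^m\to\C^m, \qquad \beta(t,w)=t\,q(w)\,w.
\end{equation}
A value of $\beta$ is either $0$ or a nonzero multiple of a point at which $q\neq 0$. Thus $\beta$ maps into $\C^m\setminus Z$. A section near $x$ is $w\mapsto(1/q(w),w)$.
\end{proof}

\subsection{}
The second lemma is the standard fact that a generic projection identifies a manifold, near a given point, with a hypersurface in affine space. We prove it in the form that we need. A \textit{defining function} for a hypersurface is a local generator of its ideal.

\begin{lemma} \label{l:projection}
Let $E$ be a smooth hypersurface in an $n$-dimensional algebraic manifold $V$, and let $b\in E$. There are
\begin{itemize}
\item a regular map $e$ from a neighbourhood of $b$ in $V$ to $\C^n$,
\item a hypersurface $H=p^{-1}(0)$ in $\C^n$, where $p$ is a polynomial,
\item a subvariety $Z\subset H$ of codimension at least $2$ in $\C^n$ with $e(b)\notin Z$, and
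\item a regular map $g:H\setminus Z\to E$,
\end{itemize}
such that, near $b$, $p\circ e$ is a defining function for $E$, and $g\circ e=\id$ on $E$.
\end{lemma}

\begin{proof}
After shrinking $V$, we may assume that $E$ is irreducible, that $V$ is a submanifold of some $\C^M$, and that $b=0$. The union of $T_bV$ and the closure of $\C\cdot E$ is a cone of dimension $n$. By Noether normalisation, some linear map $e:\C^M\to\C^n$ is finite on this cone, and its kernel then meets the cone only at $0$. So $e$ is bijective on $T_bV$ and finite on $E$, and the scheme-theoretic fibre of $e\vert E$ over $0$ is the reduced point $b$. The image $H=e(E)$ is the zero set of an irreducible polynomial $p$.

In terms of coordinate rings, $\O(E)$ is a finite $\O(H)$-module and $\O(E)/\mathfrak m\O(E)=\C$, where $\mathfrak m\subset\O(H)$ is the ideal of $0$. By Nakayama's lemma, the inclusion $\O(H)\to\O(E)$ becomes an isomorphism after inverting some $h\in\O(H)$ with $h(0)\neq0$. Let $Z\subset H$ be the zero set of $h$, and $g$ be the inverse of $e\vert E$ over $H\setminus Z$. Since $E$ is smooth, $H$ is smooth at $0$, so $d_0p\neq 0$. Thus $p\circ e$ vanishes on $E$ and has nonzero differential on $T_bV$, so it is a defining function for $E$ near $b$.
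\end{proof}

\subsection{} \label{ss:reduction}
We now prove the theorem. We may assume that $X$ is connected, of dimension $n$, and that $A\neq X$. Fix a regular map $F:\C^m\to X$ with a section $\sigma$ on a neighbourhood $U$ of $\pi(b)$.

Let $I$ be the ideal sheaf of $A$. For a regular map $\Phi$ into $X$, write $\Phi^*I$ for the ideal sheaf generated by the pullbacks of the sections of $I$. Recall that $E=\pi^{-1}(A)$ is a smooth hypersurface in the manifold $B$ with ideal sheaf $\pi^*I$, that $\pi$ is an isomorphism over $X\setminus A$, and that $\Phi$ lifts to $B$ whenever $\Phi^*I$ is invertible \cite[II.7.13, II.7.14, II.8.24]{Hartshorne1977}.

\medskip\noindent
\textbf{Claim.} There are a regular map $\Phi:\C^N\to X$ and a regular map $\tau$ from a neighbourhood of $b$ to $\C^N$ such that $\Phi\circ\tau=\pi$ and $\Phi^*I$ is invertible near $\tau(b)$.
\medskip

Let us first see that the claim suffices. Take polynomials that generate $\Phi^*I$, divide them by their greatest common divisor, and let $Q$ be the common zero set of the quotients. Then $Q$ has codimension at least $2$, and it is precisely the set where $\Phi^*I$ is not invertible. So $\tau(b)\notin Q$, and $\Phi$ lifts to a regular map $\Psi:\C^N\setminus Q\to B$. Near $b$ we have $\pi\circ\Psi\circ\tau=\pi$, so $\Psi\circ\tau=\id$ off $E$, and by continuity on $E$ as well.

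By Lemma \ref{l:cone}, there is a regular map $G$ from an affine space to $\C^N\setminus Q$ with a section $\rho$ near $\tau(b)$. Then $\Psi\circ G$ has the section $\rho\circ\tau$ near $b$, so $B$ is split dominable at $b$.

\subsection{} \label{ss:claim}
It remains to prove the claim. If $b\notin E$, take $\Phi=F$ and $\tau=\sigma\circ\pi$; then $\Phi^*I$ is the unit ideal near $\tau(b)$.

Suppose that $b\in E$. Apply Lemma \ref{l:projection} to $V=\pi^{-1}(U)$ and its hypersurface $E\cap V$ to obtain $e$, $p$, $H$, $Z$, and $g$. By Lemma \ref{l:cone}, there is a regular map $\beta:\C^k\to\C^n\setminus Z$ with a section $\gamma$ near $e(b)$. Set
\[ P=p\circ\beta, \qquad \alpha=\gamma\circ e. \]
Near $b$ we have $\beta\circ\alpha=e$, so $P\circ\alpha=p\circ e$ is a defining function for $E$.

Since $\beta$ avoids $Z$, it maps $P^{-1}(0)$ into $H\setminus Z$. Hence $\sigma\circ\pi\circ g\circ\beta$ is regular on all of the closed subvariety $P^{-1}(0)$ of $\C^k$, and extends to a polynomial map $\phi:\C^k\to\C^m$. Define
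\begin{equation} \label{eq:Phi}
\Phi:\C^k\times\C^m\to X, \qquad \Phi(w,z)=F\big(\phi(w)+P(w)z\big).
\end{equation}

On $E$ near $b$, the map $\alpha$ takes values in $P^{-1}(0)$, so there
\[ \phi\circ\alpha=\sigma\circ\pi\circ g\circ e=\sigma\circ\pi. \]
The difference $\sigma\circ\pi-\phi\circ\alpha$ is therefore divisible by the defining function $P\circ\alpha$. That is, there is a regular map $\mu$ from a neighbourhood of $b$ in $B$ to $\C^m$ with
\[ \sigma\circ\pi=\phi\circ\alpha+(P\circ\alpha)\,\mu. \]
Let $\tau=(\alpha,\mu)$. Then $\Phi\circ\tau=F\circ\sigma\circ\pi=\pi$.

Finally, if $P(w)=0$, then $\Phi(w,z)=\pi(g(\beta(w)))\in A$. Also, $dP\neq0$ at $\alpha(b)$, because $d(P\circ\alpha)\neq 0$ at $b$. So in the local ring at $\tau(b)$ we have $\Phi^*I\subset(P)$, that is, $\Phi^*I=PJ$ for some ideal $J$. Pulling back by $\tau$, we get
\[ \pi^*I=(P\circ\alpha)\,\tau^*J \]
in the local ring at $b$. But $P\circ\alpha$ generates $\pi^*I$ there. Hence $\tau^*J$ is the unit ideal, so some element of $J$ does not vanish at $\tau(b)$. Thus $P$ generates $\Phi^*I$ near $\tau(b)$. This proves the claim and Theorem \ref{t:main}. \qed

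\section{Other Proofs}
\label{sec:other-proofs}

\begin{proof}[Proof of Proposition \ref{p:basic}]
(a) A manifold of Class $\A$ is covered by Zariski-open sets isomorphic to complements of subvarieties of codimension at least $2$ in $\C^n$. Apply Lemma \ref{l:cone} to each of them.

(b) Let $F:\C^m\to Y$ be regular with a section $\sigma$ on a Zariski-open set $U$, and define
\[ s:U\times\C^m\to Y, \qquad s(y,v)=F(\sigma(y)+v). \]
Since $F\circ\sigma=\id$, we have $s(y,0)=y$ and $d_{\sigma(y)}F$ is surjective for every $y\in U$. If $Y$ is split dominable, such sets $U$ cover $Y$, and the localisation principle applies.
\end{proof}

The Main Theorem and Corollary \ref{c:iterated} are now proved.

\begin{proof}[Proof of Proposition \ref{p:subscheme}]
Keep the notation of \S\ref{ss:reduction}, with $A$ a closed subscheme and $b$ a smooth point of $B$. Now $E$ is the subscheme defined by the invertible ideal sheaf $\pi^*I$, and may be singular or nonreduced. The deduction of the theorem from the claim, and the case $b\notin E$, are unaffected. Let $b\in E$.

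We first check that Lemma \ref{l:projection} still holds if $E$ and $H=p^{-1}(0)$ are treated as schemes. Take a smooth affine neighbourhood $V\subset\pi^{-1}(U)$ of $b$, replace $E$ by $E\cap V$, and choose $e$ as before. Let $K$ be the kernel of $e^*:\O(\C^n)\to\O(E)$. Nakayama's lemma again gives a polynomial $h$ with $h(0)\neq0$ such that, over $\{h\neq 0\}$, $e$ is an isomorphism from $E$ onto the subscheme defined by $K$. Since $d_be$ is bijective, $e$ identifies the completed local rings of $\C^n$ at $0$ and of $V$ at $b$. By the isomorphism just obtained, $K$ and $\pi^*I$ generate the same ideal in this ring. The ideal is principal, so it is generated by some $p\in K$. By faithful flatness of completion, $p$ generates $K$ at $0$, and $p\circ e$ generates $\pi^*I$ at $b$.

Discard the irreducible factors of $p$ that do not vanish at $0$. Multiply $h$ by a polynomial that does not vanish at $0$, so that $p$ generates $K$ on $\{h\neq 0\}$. Then $p$ and $h$ are coprime, so $Z=\{p=h=0\}$ has codimension at least $2$, and the inverse of $e\vert E$ is the required morphism $g:H\setminus Z\to E$.

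In \S\ref{ss:claim}, we now let $\phi$ extend $\sigma\circ\pi\circ g\circ\beta$ from the closed subscheme of $\C^k$ defined by $P$. Then $\sigma\circ\pi$ and $\phi\circ\alpha$ agree on the scheme $E$ near $b$, which gives $\mu$. Moreover, $\Phi$ maps the subscheme defined by $P$ into the subscheme $A$, which gives $\Phi^*I\subset(P)$ directly. The rest of the argument is unchanged.
\end{proof}

\end{document}
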